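\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Mu}{\mathfrak M}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\Car}{\mathrm{Car}}

\title{Transference and optimal angles for the\\ $H^\infty$-calculus on semigroup BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be the negative generator of a semigroup of positive contractions on $L^\infty$, or on a von Neumann algebra. We show that $\Phi(L)$ is bounded on $\BMO(\sqrt L)$ for every bounded analytic $\Phi$ on the right half-plane whose boundary function is a Fourier multiplier of $H^1(\R)$. No curvature condition is assumed, and the condition on $\Phi$ is already necessary for the Ornstein--Uhlenbeck operator. In the commutative case we also show that, if $L$ is sectorial of type $\omega$ on $L^\infty$, then it has a bounded $H^\infty(S_\eta)$-calculus on $\BMO(\sqrt L)$ for all $\eta>\frac\pi4+\frac\omega2$. This angle is best possible.
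\end{abstract}

\section*{Introduction}

Let $T_t=e^{-tL}$ be a semigroup of positive contractions on $L^p$, $1<p<\infty$. The transference principle of Coifman and Weiss \cite{CW77} bounds $\Phi(L)$ by the norm of $\Phi(i\xi)$ as a Fourier multiplier of $L^p(\R)$. It follows that $L$ has a bounded $H^\infty$-calculus on each sector $S_\eta=\{z\neq0:|\arg z|<\eta\}$ with $\eta>\frac\pi2$ (\cite{Co83,Du89,HP98}). At $p=\infty$ one replaces $L^\infty$ by the space of \cite{M08,JM12} given by
\[
\|f\|_{\BMO(\sqrt L)}=\sup_{t>0}\big\|e^{-t\sqrt L}|f-e^{-t\sqrt L}f|^2\big\|_\infty^{1/2}.
\]

Ferguson, Mei and Simanek \cite{FMS19} proved that $L$ has a bounded $H^\infty(S_\eta)$-calculus on $\BMO(\sqrt L)$ for all $\eta>\frac\pi2$, if the semigroup satisfies the Bakry--\'Emery condition $\Gamma^2\ge0$. They bound $L^{is}$ by $c(1+|s|)^{3/2}e^{\pi|s|/2}$ from $L^\infty$ to $\BMO(\sqrt L)$, and by $c(1+|s|)^{9/2}e^{\pi|s|/2}$ on $\BMO(\sqrt L)$. Before that, Junge and Mei \cite{JM12} had treated $\sqrt L$ in place of $L$ for symmetric semigroups. Without $\Gamma^2\geq0$, they obtained estimates in a Carleson norm which they showed to be dominated by the BMO norm.

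Our first main result is a transference principle on BMO that needs no curvature condition. Let $\Mu$ be the algebra of all $\Phi\in H^\infty(S_{\pi/2})$ whose boundary function $\Phi(i\xi)$ is a Fourier multiplier of the real Hardy space $H^1(\R)$, with the multiplier norm. Theorem \ref{transfer} says that
\begin{equation}\label{I1}
\|\Phi(L)\|_{\BMO(\sqrt L)\to\BMO(\sqrt L)}\le c\|\Phi\|_{\Mu}
\end{equation}
for every weak* continuous semigroup of positive contractions on a von Neumann algebra. For the Ornstein--Uhlenbeck operator the two sides of \eqref{I1} are equivalent (Theorem \ref{OU}). So $\Mu$ is exactly the class of symbols that work for all semigroups, and it does not grow if one assumes symmetry and $\Gamma^2\ge0$. Two special cases of \eqref{I1} are
\[
\|\Phi(L)\|\le c\,(\eta-\tfrac\pi2)^{-1/2}\|\Phi\|_{H^\infty(S_\eta)},\qquad
\|L^{is}\|\le c\,(1+|s|)^{1/2}e^{\pi|s|/2},
\]
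and both are sharp up to the value of $c$.

Our second main result decides when the angle $\frac\pi2$ can be lowered for a given $L$. Write $\omega(L)$ for the angle of sectoriality on $L^\infty$, and $\omega_{\BMO}(L)$ for the angle of the $H^\infty$-calculus on $\BMO(\sqrt L)$. In the commutative case, Theorem \ref{angle} gives
\begin{equation}\label{I2}
\omega(L)\le\omega_{\BMO}(L)\le\frac\pi4+\frac{\omega(L)}2 .
\end{equation}
Hence $\omega_{\BMO}(L)<\frac\pi2$ if and only if the semigroup is bounded analytic on $L^\infty$. The corresponding qualitative statement on $L^p$ is due to Kalton and Weis \cite{KW01}. One might expect that $\omega_{\BMO}(L)=\omega(L)$, but we construct Markov semigroups which show that the \emph{upper} bound in \eqref{I2} is optimal. Abstract operators whose two angles differ go back to \cite{CDMY96,Ka03}. We also show that the upper bound fails on noncommutative algebras.

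The proof in \cite{FMS19} passes through a second seminorm, $\bmo(\sqrt L)$, for which the conclusion is false without curvature (Example \ref{exbmo}). We instead lift elements of $\BMO(\sqrt L)$ to Hilbert space valued BMO functions of the time variable. The lifting combines two known devices: a Hilbert space version of the weak Markov flows of Bhat and Parthasarathy \cite{BP94}, and the tent space synthesis operator of Coifman, Meyer and Stein \cite{CMS85}.

Section 1 contains the estimates on the line, and Section 2 the lifting. The main theorems are proved in Section 3 and the examples are given in Section 4. The letter $c$ stands for absolute constants, $c_\alpha$ depends only on $\alpha$, and $C$ may depend on the data fixed in an argument.

\section{Convolution operators on the real line}

Let $\A$ be the Banach algebra of Laplace transforms $\Phi(z)=\int e^{-vz}d\nu(v)$ of finite measures on $[0,\infty)$, with $\|\Phi\|_\A=\|\nu\|$. With $D=-d/du$, we write
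\[
\Phi(D)F(u)=\int F(u+v)\,d\nu(v).
\]
We norm $H^1(\R)$ by $\|g\|_1+\|\mathsf Hg\|_1$, where $\mathsf H$ is the Hilbert transform. For $\Phi\in\A$ the multiplier $\Phi(i\xi)$ acts by $g\mapsto\nu*g$, so $\|\Phi\|_\Mu\le\|\Phi\|_\A$. As usual, $\|\Phi\|_\infty\le\|\Phi\|_\Mu$ on $\Mu$.

The function $\psi(z)=z(1+z)^{-2}$ is the Laplace transform of $\kappa(v)=(1-v)e^{-v}1_{v\ge0}$. Put $\kappa_r(v)=r^{-1}\kappa(v/r)$, $\varrho(z)=3(1+z)^{-2}-2(1+z)^{-3}$, and
\begin{equation}\label{en}
e_n(z)=6\int_{1/n}^n\psi(rz)^2\frac{dr}r=\varrho(z/n)-\varrho(nz).
\end{equation}
Then $\|e_n\|_\A\le10$ and $e_n\to1$ locally uniformly on $S_{\pi/2}$. The rational function $e_n/\psi$ belongs to $\A$. Continuity of translations in $L^1$ gives
\begin{equation}\label{low}
\|\varrho(n\,\cdot)\Psi\|_\A\to0\qquad\text{if }\Psi\in\A,\ \Psi(0)=0 .
\end{equation}

\begin{lemma}\label{mult}
\begin{itemize}
\item[(i)] $\|\Phi\|_\Mu\le c(\eta-\frac\pi2)^{-1/2}\|\Phi\|_{H^\infty(S_\eta)}$ for $\frac\pi2<\eta<\pi$.
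\item[(ii)] $\|z^{is}\|_\Mu\simeq(1+|s|)^{1/2}e^{\pi|s|/2}$ for $s\in\R$.
\item[(iii)] If $\Phi\in\Mu$, then $\Phi\psi$ and $\Phi e_n$ belong to $\A$.
\item[(iv)] If $\|\Phi_n\|_\Mu\le1$ and $\Phi_n\to\Phi$ pointwise on $S_{\pi/2}$, then $\|\Phi\|_\Mu\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
These arguments are classical. Suppose that $m$ is $C^1$ away from $0$, with $|m|\le M_0$ and $|\xi m'|\le M_1$. For an atom $a$ on $[-1,1]$ we have $\|m\hat a\|_2\le cM_0$. Since $\hat a(0)=0$, we also have $\|(m\hat a)'\|_2\le c(M_0+M_1)$. Apply Carlson's inequality $\|g\|_1^2\le c\|\hat g\|_2\|\hat g'\|_2$. The hypotheses are invariant under dilations and under multiplication by $\operatorname{sgn}\xi$. So the atomic decomposition shows that $m$ is a multiplier of $H^1(\R)$ of norm at most $cM_0^{1/2}(M_0+M_1)^{1/2}$. This gives the upper bound in (ii). It also gives (i), since $M_1\le\|\Phi\|_{H^\infty(S_\eta)}/\sin(\eta-\frac\pi2)$ by Cauchy's estimate.

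For the lower bound in (ii), let $s\ge0$; the other case is symmetric. For $\xi<0$ we have $(i\xi)^{is}=e^{\pi s/2}|\xi|^{is}$. Fix $0\ne\hat g\in C_c^\infty(-2,-1)$ and put $\hat g_s=|\xi|^{is}\hat g$. Van der Corput's lemma gives $\|g_s\|_\infty\le c(1+s)^{-1/2}$, and $\|g\|_2^2\le\|g_s\|_1\|g_s\|_\infty$ gives the claim.

Since $\kappa\in H^1(\R)$, the boundary function of $\Phi\psi$ is the Fourier transform of an integrable function. That function is supported in $[0,\infty)$ by the Paley--Wiener theorem. As $e_n/\psi\in\A$, (iii) follows.

In (iv) the boundary functions converge weak* in $L^\infty$. So the images of $g$ and $\mathsf Hg$ converge weakly in $L^2$ for $g\in H^1\cap L^2$. The $L^1$ norm is lower semicontinuous under this convergence.
\end{proof}

For a function $F$ on $\R$ with values in a Hilbert space $\Hi$, let
$\|F\|_*^2=\sup_I\frac1{|I|}\int_I\|F-F_I\|^2$,
where $F_I$ is the mean over the interval $I$. All such functions below are bounded, Borel and separably valued. We use the known estimate
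\begin{equation}\label{vector}
\|\Phi(D)F\|_*\le c\|\Phi\|_\Mu\|F\|_*,\qquad\Phi\in\A
\end{equation}
(see \cite[Theorem 6.4]{M07} and its proof). Indeed, Gaussian averaging extends a multiplier of $H^1(\R)$ to $H^1(\R;\Hi)$ with the same norm, and Fefferman's duality theorem holds for $\Hi$-valued functions.

For $0<\alpha<1$, let $\phi_{t,\alpha}(u)=t^{-1/\alpha}\phi_{1,\alpha}(t^{-1/\alpha}u)$ be the probability density with Laplace transform $e^{-tz^\alpha}$. Extended by zero, $\phi_{1,\alpha}$ is smooth on $\R$, strictly positive on $(0,\infty)$, unimodal, and bounded by $c_\alpha(1+|u|)^{-1-\alpha}$ (\cite[Chapter 2]{Z86}). In particular its derivative is integrable.

\begin{lemma}\label{line}
\begin{itemize}
\item[(i)] If $\int_j^{j+1}\|F\|^2\le1$ for $j=0,1,2,\dots$, then
\[
\int_0^1\int_0^1\|\psi(rD)F(u)\|^2\frac{dr}r\,du\le c .
\]
\item[(ii)] Suppose $\int_I\int_0^{|I|}\|G(u,r)\|^2\frac{dr}rdu\le|I|$ for all intervals $I$. Then
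\[
\Big\|\int_a^b\psi(rD)G(\cdot,r)\frac{dr}r\Big\|_*\le c,\qquad 0<a<b<\infty .
\]
\item[(iii)] $\int_0^\infty\phi_{t,\alpha}(u)\|F(u)-e^{-tD^\alpha}F(u)\|^2du\le c_\alpha\|F\|_*^2$ for all $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\int_0^\infty|\psi(ir\xi)|^2\frac{dr}r=\frac12$ for $\xi\neq0$, and
\begin{equation}\label{tail}
|\kappa_r(w-u)|\le crw^{-2},\qquad 0\le u\le1,\ w\ge2 .
\end{equation}
For (i), apply Plancherel's theorem to $F1_{[0,2]}$ and \eqref{tail} to $F1_{(2,\infty)}$.

For (ii), we may assume that $G$ vanishes for $r\notin[a,b]$. By translation and dilation, it suffices to bound the oscillation on $[0,1]$ of
\[
F(u)=\int_0^\infty\int_0^\infty\kappa_r(w-u)G(w,r)\,dw\,\frac{dr}r .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{box}
\int_{jR}^{(j+1)R}\int_0^R\|G(w,r)\|\,dr\,dw\le R^2 .
\end{equation}
The region $r\le1$, $w\le2$ contributes a function of $L^2$ norm at most $1$, by Plancherel's theorem and Cauchy--Schwarz in $r$. The region $r\le1$, $w>2$ contributes at most $c$ pointwise, by \eqref{tail} and \eqref{box}. Now let $R=2,4,8,\dots$ and $R/2<r\le R$. Since $|\kappa_r|\le c/R$, the part $w\le1$ contributes at most $cR^{-1/2}$ pointwise, by Cauchy--Schwarz. For $w>1$,
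\[
|\kappa_r(w-u)-\kappa_r(w)|\le cR^{-2}e^{-w/(2R)} .
\]
So by \eqref{box} this part contributes at most $c/R$ to $\|F(u)-F(0)\|$. Summing over $R$ proves (ii).

In (iii) we may take $t=1$ and $F_{[0,1]}=0$. By convexity the left side is at most
\[
2\int_0^\infty(\phi_{1,\alpha}+\phi_{2,\alpha})\|F\|^2\le c_\alpha\sum_{j\ge0}2^{-j\alpha}(1+j)^2\|F\|_*^2 .\qedhere
\]
\end{proof}

\section{Positive semigroups, liftings and BMO}

Let $\M$ be a von Neumann algebra, for instance $L^\infty$ of a $\sigma$-finite measure space. From now on $T_t=e^{-tL}$ is a semigroup of normal positive contractions on $\M$, with $t\mapsto T_tf$ weak* continuous on $[0,\infty)$. For $\Phi\in\A$ we put $\Phi(L)=\int T_v\,d\nu(v)$, a weak* integral. This defines in particular $T_{t,\alpha}=e^{-tL^\alpha}$.

\medskip
\noindent{\bf Convention.} We write $|f|^2=\frac12(f^*f+ff^*)$, so that $\|f\|^2\le2\||f|^2\|$.
\medskip

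Kadison's inequality, applied to the real and imaginary parts of $f$, gives $|Tf|^2\le T|f|^2$ for every positive contraction $T$. We also have $|\int f_v\,d\nu|^2\le\|\nu\|\int|f_v|^2d|\nu|$. Set
\[
\|f\|_{\BMO(L^\alpha)}=\sup_{t>0}\big\|T_{t,\alpha}|f-T_{t,\alpha}f|^2\big\|^{1/2}.
\]
In the commutative case this is the seminorm of \cite{JM12,FMS19}. In general it is within a factor $\sqrt2$ of the maximum of the row and column seminorms. It is weak* lower semicontinuous, because $f\mapsto\sigma(|f|^2)^{1/2}$ is so for each normal positive functional $\sigma$. Each $T_t$ is a contraction for it.

\subsection{Liftings}

\begin{lemma}\label{dil}
Let $\sigma$ be a normal state on $\M$. There are a Hilbert space $\Hi$, weak*-to-weak continuous linear maps $\pi_u:\M\to\Hi$, and increasing orthogonal projections $E_u$, $u\ge0$, such that $u\mapsto\pi_uf$ is continuous and
\[
\|\pi_uf\|^2=\sigma(T_u|f|^2),\qquad E_u\pi_{u+v}=\pi_uT_v\qquad(u,v\ge0).
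\]
\end{lemma}

\begin{proof}
Let $[\cdot,\cdot]_u$ be the sesquilinear form associated with $q_u(f)=\sigma(T_u|f|^2)$. Kadison's inequality gives $q_u(T_vf)\le q_{u+v}(f)$. Let $\pi_u$ be the inclusion of the $u$-th summand in the algebraic direct sum $\bigoplus_{u\ge0}\M$. Define a Hermitian form on this sum by
\[
\langle\pi_uf,\pi_{u+v}g\rangle=[f,T_vg]_u .
\]
Let $x=\sum_{j=1}^n\pi_{u_j}f_j$ with $u_1<\dots<u_n$, and put $g_j=\sum_{k\ge j}T_{u_k-u_j}f_k$. Then
\[
\langle x,x\rangle=\sum_{j=1}^n\big(q_{u_j}(g_j)-q_{u_j}(g_j-f_j)\big)\ge q_{u_1}(g_1)\ge0,
\]
because $g_j-f_j=T_{u_{j+1}-u_j}g_{j+1}$ for $j<n$ and $g_n=f_n$. Let $\Hi$ be the Hausdorff completion, and let $E_u$ project onto the closed span of the $\pi_s\M$, $s\le u$. The two identities follow from the definition of the form. The weak* continuity holds because $[\cdot,g]_u$ is normal. Finally, the preadjoint semigroup is strongly continuous, so $\langle\pi_uf,\pi_wf\rangle$ is jointly continuous in $(u,w)$.
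\end{proof}

Say that $F:\R\to\Hi$ \emph{lifts} $f\in\M$ if $E_uF(u)=\pi_uf$ for all $u\ge0$. For example, $\pi_uf$, extended by zero to $u<0$, lifts $f$. If $F$ lifts $f$, then
\[
E_uF(u+v)=E_u\pi_{u+v}f=\pi_uT_vf .
\]
Integrating in $v$, we see that $\Phi(D)F$ lifts $\Phi(L)f$ for every $\Phi\in\A$. In particular,
\begin{equation}\label{lift}
\sigma\big(T_u|\Phi(L)f|^2\big)\le\|\Phi(D)F(u)\|^2,\qquad u\ge0 .
\end{equation}

\subsection{Carleson measures}

For a bounded, piecewise norm continuous family $(g_r)_{r>0}$ in $\M$, set
\[
\|(g_r)\|_{\Car}^2=\sup_{t>0}\Big\|\frac1t\int_0^t\int_0^tT_u|g_r|^2\,\frac{dr}r\,du\Big\| .
\]
The next lemma is related to the Carleson estimates for symmetric semigroups in \cite{M08} and \cite[Theorem 2.6]{JM12}.

\begin{lemma}\label{analysis}
Let $0<\alpha<1$ and let $f\in\M$ satisfy $\|f\|_{\BMO(L^\alpha)}\le1$. Then
\begin{gather}
\|LT_{1,\alpha}f\|\le c_\alpha,\qquad\Big\|\int_0^1T_u|f-T_{1,\alpha}f|^2du\Big\|\le c_\alpha,\label{split}\\
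\sup_{r>0}\|\psi(rL)f\|\le c_\alpha,\qquad\|(\psi(rL)f)\|_{\Car}\le c_\alpha .\label{car}
\end{gather}
\end{lemma}

\begin{proof}
Write $P_t=T_{t,\alpha}$ and $h=f-P_1f$. Kadison's inequality gives $\|P_tf-P_{2t}f\|\le\sqrt2$. Integration by parts gives $\|LP_t\|\le\|\phi_{t,\alpha}'\|_1=c_\alpha t^{-1/\alpha}$. Since
\[
P_t-P_{2t}=P_{t/2}(1+P_{t/2})(P_{t/2}-P_t),
\]
we get $\|L(P_t-P_{2t})f\|\le c_\alpha t^{-1/\alpha}$. Sum over $t=1,2,4,\dots$ and use $\|LP_tf\|\to0$. This proves the first estimate in \eqref{split}.

On the interval $[2^{-(j+1)/\alpha},2^{-j/\alpha}]$ we have $1\le c_\alpha2^{-j/\alpha}\phi_{2^{-j},\alpha}$. Moreover $h$ differs from $f-P_{2^{-j}}f$ by at most $\sqrt2j$ in norm. Hence
\[
\int_0^1T_u|h|^2du\le c_\alpha\sum_{j\ge0}2^{-j/\alpha}P_{2^{-j}}|h|^2\le c_\alpha\sum_{j\ge0}2^{-j/\alpha}(1+j)^2,
\]
which is the second estimate.

The hypothesis is unchanged if $L$ is replaced by a positive multiple. So in \eqref{car} it suffices to treat $r=1$ in the first estimate, and $t=1$ in the definition of the Carleson norm. By \eqref{split}, $\|\psi(rL)P_1f\|\le c_\alpha r$, which handles $P_1f$ in both estimates. Also $\|\int_j^{j+1}T_u|h|^2du\|\le c_\alpha$ for all $j\ge0$. Thus $|\psi(L)h|^2\le\int|\kappa(u)|T_u|h|^2du\le c_\alpha$. Finally, apply \eqref{lift} and Lemma \ref{line}(i) to $F(u)=\pi_uh$. For every normal state $\sigma$ we get
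\[
\int_0^1\int_0^1\sigma\big(T_u|\psi(rL)h|^2\big)\frac{dr}r\,du\le c_\alpha .\qedhere
\]
\end{proof}

The key step is to produce a lift whose BMO norm is under control.

\begin{lemma}\label{synth}
For $\Phi\in\A$, $0<\alpha<1$ and $0<a<b<\infty$,
\[
\Big\|\Phi(L)\int_a^b\psi(rL)g_r\frac{dr}r\Big\|_{\BMO(L^\alpha)}\le c_\alpha\|\Phi\|_\Mu\|(g_r)\|_{\Car}.
\]
\end{lemma}

\begin{proof}
Call the element on the left $h$, and fix a normal state $\sigma$. Put $G(u,r)=\pi_ug_r$ for $u\ge0$ and $G(u,r)=0$ for $u<0$. Since the $T_u$ are contractions,
\[
\int_I\int_0^{|I|}\|G(u,r)\|^2\frac{dr}r\,du\le|I|\,\|(g_r)\|_{\Car}^2
\]
for every interval $I$. The function
\[
F=\Phi(D)\int_a^b\psi(rD)G(\cdot,r)\frac{dr}r
\]
lifts $h$. By Lemma \ref{line}(ii) and \eqref{vector}, $\|F\|_*\le c\|\Phi\|_\Mu\|(g_r)\|_{\Car}$. By \eqref{lift} and Lemma \ref{line}(iii),
\[
\sigma\big(T_{t,\alpha}|h-T_{t,\alpha}h|^2\big)\le\int_0^\infty\phi_{t,\alpha}(u)\|(1-e^{-tD^\alpha})F(u)\|^2du\le c_\alpha\|F\|_*^2 .
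\]
Take the supremum over $t$ and $\sigma$.
\end{proof}

\begin{theorem}\label{equiv}
For $f\in\M$, $0<\alpha<1$ and $\Phi\in\A$, we have
\begin{gather*}
c_\alpha^{-1}\|(\psi(rL)f)\|_{\Car}\le\|f\|_{\BMO(L^\alpha)}\le c_\alpha\|(\psi(rL)f)\|_{\Car},\\
\|\Phi(L)f\|_{\BMO(L^\alpha)}\le c_\alpha\|\Phi\|_\Mu\|f\|_{\BMO(L^\alpha)} .
\end{gather*}
In particular, the seminorms of $\BMO(L^\alpha)$, $0<\alpha<1$, are all equivalent.
\end{theorem}

\begin{proof}
Let $h=\Phi(L)f$. By \eqref{en} and Lemma \ref{synth},
\[
\|e_n(L)h\|_{\BMO(L^\alpha)}\le c_\alpha\|\Phi\|_\Mu\|(\psi(rL)f)\|_{\Car}.
\]
We have $\varrho(L/n)h\to h$ weak*, and $(1-T_{t,\alpha})\varrho(nL)\to0$ in norm by \eqref{low}. So $(1-T_{t,\alpha})e_n(L)h\to(1-T_{t,\alpha})h$ weak* for each $t$. By lower semicontinuity, the bound holds for $h$ itself. Combine this with \eqref{car}, taking $\Phi=1$ for the first assertion.
\end{proof}

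The equivalence for different $\alpha$ was obtained in \cite{FMS19} under $\Gamma^2\ge0$. From now on we take $\alpha=\frac12$ and write $\BMO=\BMO(\sqrt L)$ and $P_t=e^{-t\sqrt L}$.

\subsection{BMO as a dual space}

We use the completion of \cite{FMS19}. Let $H^1_L$ be the Banach space of all $\ell$ in the predual $\M_*$ for which
\[
\|\ell\|_{H^1_L}=\sup\{|\ell(f)|:f\in\M,\ \|f\|_{\BMO}\le1\}<\infty ,
\]
and let $\BMO=(H^1_L)^*$. The inclusion $H^1_L\subset\M_*$ is continuous, since $\|f\|_\BMO\le2\|f\|$. By the bipolar theorem, the natural map $\M\to\BMO$ preserves the seminorm and has weak* dense range. If a normal map on $\M$ is bounded for the seminorm, its preadjoint acts on $H^1_L$ with the same norm. Let $L_*$ be the preadjoint of $L$.

\begin{lemma}\label{dense}
For every $\ell\in H^1_L$ we have $e_n(L_*)\ell\to\ell$ in $H^1_L$.
\end{lemma}

\begin{proof}
The functional $\ell$ vanishes on $\ker L$, so it lies in the closure of the range of $L_*$. Since $\|L_*\varrho(nL_*)\|\le c/n$, we get $e_n(L_*)\ell\to\ell$ in $\M_*$. It remains to show that the sequence is Cauchy in $H^1_L$. If it is not, there are $\delta>0$, integers $1<n_1<m_1<n_2<\cdots$ and $f_k\in\M$ such that
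\[
\|f_k\|_\BMO\le1,\qquad\ell\big((e_{m_k}-e_{n_k})(L)f_k\big)\ge\delta .
\]
For $k\le N$, put $g_r=\psi(rL)f_k$ on $[m_k^{-1},n_k^{-1}]\cup[n_k,m_k]$, and put $g_r=0$ elsewhere. These sets are disjoint, so $\|(g_r)\|_{\Car}^2\le cN$ by \eqref{car}. Lemma \ref{synth} gives
\[
N\delta\le6\,\ell\Big(\int_0^\infty\psi(rL)g_r\frac{dr}r\Big)\le c\sqrt N\|\ell\|_{H^1_L},
\]
which fails for large $N$.
\end{proof}

The map $t\mapsto e^{-tz}e_n(z)$ is continuous in $\A$. So Lemma \ref{dense} shows that the preadjoint semigroup is strongly continuous on $H^1_L$. Its negative generator $L_1$ is the part of $L_*$ in $H^1_L$. As $e_n/\psi\in\A$, the lemma also shows that $L_1$ is injective and has dense range. By $L$ and $\Phi(L)$ on $\BMO$ we mean the adjoints of $L_1$ and $\Phi(L_1)$.

\section{Transference and $H^\infty$-calculus}

We follow the terminology of \cite{CDMY96,Ha06}. An operator $A$ is sectorial of type $\omega$ if $z(z-A)^{-1}$ exists and is uniformly bounded off $\overline{S_\theta}$ for each $\theta>\omega$. Let $\eta>\omega$, and let $H_0^\infty(S_\eta)$ consist of the functions in $H^\infty(S_\eta)$ with polynomial decay at $0$ and $\infty$. For these, $\Phi(A)$ is a Cauchy integral. If $A$ is injective, one sets $\Phi(A)=\psi(A)^{-1}(\psi\Phi)(A)$ for $\Phi\in H^\infty(S_\eta)$. The calculus is bounded if $\|\Phi(A)\|\le C\|\Phi\|_{H^\infty(S_\eta)}$. When $A$ has dense domain and range, it is enough to check this on $H_0^\infty(S_\eta)$, by McIntosh's convergence lemma. For negative generators of bounded semigroups, this calculus is consistent with the one on $\A$.

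\subsection{The critical angle}

\begin{theorem}\label{transfer}
Let $T_t=e^{-tL}$ be a weak* continuous semigroup of normal positive contractions on a von Neumann algebra. The map $\Phi\mapsto\Phi(L)$ extends uniquely from $\A$ to a homomorphism of $\Mu$ into the weak* continuous operators on $\BMO(\sqrt L)$, and
\[
\|\Phi(L)\|\le c\|\Phi\|_\Mu .
\]
If the $T_t$ are completely positive, as they are in the commutative case, the same bound holds for the completely bounded norm.
\end{theorem}

\begin{proof}
By Lemma \ref{mult}(iii) and Theorem \ref{equiv}, $\|(\Phi e_n)(L_1)\|\le c\|\Phi\|_\Mu$. For fixed $m$ and $\ell$,
\[
(\Phi e_n)(L_1)e_m(L_1)\ell=e_n(L_1)(\Phi e_m)(L_1)\ell
\]
converges as $n\to\infty$, and the vectors $e_m(L_1)\ell$ are dense. Both facts follow from Lemma \ref{dense}. So $(\Phi e_n)(L_1)$ converges strongly to an operator $\Phi(L_1)$ of norm at most $c\|\Phi\|_\Mu$. Passing to the limit, we get
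\[
\Psi(L_1)\Phi(L_1)=(\Psi\Phi)(L_1)\qquad\text{whenever }\Psi,\ \Psi\Phi\in\A .
\]
Since $\psi(L_1)$ is injective, the choice $\Psi=\psi$ gives uniqueness, and agreement with the sectorial calculus. The choices $\Psi=\psi^2$ and $\Psi=\psi^2\Phi_1$ give $\Phi_1(L_1)\Phi_2(L_1)=(\Phi_1\Phi_2)(L_1)$. Now take adjoints.

The matrix norms on $\BMO$ are those of the semigroups $\mathrm{id}\otimes T_t$ on $M_n\otimes\M$. Applying the result to these semigroups proves the last assertion.
\end{proof}

Lemma \ref{mult} now gives the theorem of \cite{FMS19} without curvature, and with the following constants.

\begin{corollary}\label{sharp}
Every such $L$ has a bounded $H^\infty(S_\eta)$-calculus on $\BMO(\sqrt L)$ for $\frac\pi2<\eta<\pi$, and
\[
\|\Phi(L)\|\le c(\eta-\tfrac\pi2)^{-1/2}\|\Phi\|_{H^\infty(S_\eta)},\qquad\|L^{is}\|\le c(1+|s|)^{1/2}e^{\pi|s|/2}.
\]
\end{corollary}

\noindent{\bf Remark.} For $2$-positive $T_t$, the proofs above also work with $|f|^2=f^*f$ or $ff^*$. So the results hold on the column and row spaces separately.
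\medskip

For the converse we use that the Ornstein--Uhlenbeck semigroup behaves like a dilation flow far from the origin. Related necessary conditions on $L^p$ appear in \cite{HMM04}.

\begin{theorem}\label{OU}
Let $L=-\frac12\sum_j\partial_j^2+x\cdot\nabla$ on $\R^d$, $d\ge1$. For $\Phi\in\Mu$,
\[
\|\Phi(L)\|_{L^\infty\to\BMO}\simeq\|\Phi(L)\|_{\BMO\to\BMO}\simeq\|\Phi\|_\Mu
\]
with absolute constants. A function on $S_{\pi/2}$ belongs to $\Mu$ if and only if it is a pointwise limit of functions $\Phi_n\in\A$ with $\sup_n\|\Phi_n(L)\|_{L^\infty\to\BMO}<\infty$.
\end{theorem}

\begin{proof}
Let $\Phi\in\A$ have measure $\nu$, and put $N=\|\Phi(L)\|_{L^\infty\to\BMO}$. With $Z$ a centered Gaussian vector of covariance $\frac12I$, set
\[
T^\delta_tf(x)=\mathbb Ef\big(e^{-t}x+\delta\sqrt{1-e^{-2t}}\,Z\big).
\]
Then $T^1_t=T_t$. For $\delta>0$ the semigroup $T^\delta$ is conjugate to $T$ by a dilation, so it has the same constant $N$. For $f\in C_0(\R^d)$ we have $\sup_t\|T_t^\delta f-T_t^0f\|_\infty\to0$ as $\delta\to0$. Hence the bound with constant $N$ passes to $T^0$ on $C_0(\R^d)$.

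Take $f(x)=F(-\log|x|)$, with $F\in C_c(\R)$ and $\|F\|_\infty\le1$. Since $T_t^0$ acts on $F$ as $e^{-tD}$, we get $\|\Phi(D)F\|_{\BMO(\sqrt D)}\le N$. Apply \eqref{split} to the generator $tD$. It splits $\Phi(D)F$ into a function with Lipschitz constant at most $cN/t$, and a function with mean square at most $cN^2$ on every interval of length $t$. As $t$ is arbitrary, $\|\Phi(D)F\|_*\le cN$. By Fefferman's inequality,
\[
\Big|\int F\cdot(\nu*g)\Big|=\Big|\int\Phi(D)F\cdot g\Big|\le cN\|g\|_{H^1(\R)} .
\]
So $\|\nu*g\|_1\le cN\|g\|_{H^1(\R)}$. Applying this to $\mathsf Hg$ as well gives $\|\Phi\|_\Mu\le cN$.

For $\Phi\in\Mu$, apply this estimate to $\Phi e_n$ and use $\|e_n(L)\|\le10$. All the assertions now follow from Lemma \ref{mult}(iv) and Theorem \ref{transfer}.
\end{proof}

By Lemma \ref{mult}(ii), the second estimate of Corollary \ref{sharp} is sharp for this $L$. So is the first, as one sees by taking $\Phi=z^{is}$ with $s=(\eta-\frac\pi2)^{-1}$. In particular, $\Mu$ cannot be replaced by $H^\infty(S_{\pi/2})$.

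\subsection{Smaller angles}

Let $\omega(L)\le\frac\pi2$ be the least type of sectoriality of $L$ on $\M$. Let $\omega_\BMO(L)$ be the infimum of the $\eta$ such that, on $\BMO$, $L$ is sectorial of type less than $\eta$ and has a bounded $H^\infty(S_\eta)$-calculus.

\begin{lemma}\label{sect}
The least type of sectoriality of $L$ on $\BMO$ equals $\omega(L)$.
\end{lemma}

\begin{proof}
By \eqref{car}, the maps $\psi(rL_*):\M_*\to H^1_L$ are uniformly bounded. For $|\zeta|=1$ we use the identity
\[
\frac1{\zeta-z}=\frac{1-\zeta z}{\zeta(1+z)^2}+\frac{(1+\zeta)^2}{\zeta}\,\frac{\psi(z)}{\zeta-z},
\]
whose first term is bounded in $\A$. If $\zeta-rL_*$ is invertible, the identity shows that its inverse maps $H^1_L$ boundedly into itself. So $\zeta-rL_1$ is invertible. Conversely, suppose that $\zeta-rL_1$ is invertible. Then the right side, with the last quotient read as $(\zeta-rL_1)^{-1}\psi(rL_*)$, defines an inverse of $\zeta-rL_*$ on $\M_*$. In both directions, an inverse of norm $K$ produces one of norm at most $c(1+K)$, uniformly in $r>0$ and $\zeta$.
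\end{proof}

The next lemma is a pointwise form of Stein's interpolation argument \cite{St70}. It is the only place in the proof of Theorem \ref{angle} where commutativity is used.

\begin{lemma}\label{dom}
Let $\M$ be commutative, let $0<\beta<\frac\pi2-\omega(L)$, and put $K=\sup_{|\arg z|\le\beta}\|T_z\|$. Then, for $g\in\M$ and $t>0$,
\[
|T_{te^{\pm i\beta/2}}\,g|^2\le K\int_0^\infty T_{tv}|g|^2\,p(v)\,dv,\qquad p(v)=\frac2\beta\,\frac{v^{\pi/\beta-1}}{1+v^{2\pi/\beta}} .
\]
\end{lemma}

\begin{proof}
We may assume that $g$ is simple, and we treat the sign $+$. Put
\[
g_z=\operatorname{sgn}(g)\,|g|^{2+\frac{2i}\beta\log(z/t)},
\]
with $g_z=0$ where $g=0$. At $z_0=te^{i\beta/2}$ we have $g_{z_0}=g$. For a normal state $\sigma$, the function $\Theta(z)=\sigma(T_zg_z)$ is bounded and analytic for $0\le\arg z\le\beta$. It satisfies $|\Theta(u)|\le\sigma(T_u|g|^2)$ for $u>0$, and $|\Theta|\le K$ on the other boundary ray. The harmonic measure at $z_0$ is $\frac12p(v)\,dv$ on each ray, where $v=|z|/t$. The subharmonicity of $\log|\Theta|$ and Jensen's inequality give
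\[
|\sigma(T_{z_0}g)|^2\le K\,\sigma\Big(\int_0^\infty T_{tv}|g|^2p(v)\,dv\Big).
\]
By weak* density this holds for all states $\sigma$. Apply it to the characters of $\M$.
\end{proof}

\begin{theorem}\label{angle}
Let $T_t=e^{-tL}$ be a weak* continuous semigroup of normal positive contractions on a commutative von Neumann algebra. Then
\[
\omega(L)\le\omega_\BMO(L)\le\frac\pi4+\frac{\omega(L)}2 .
\]
For each $0<\theta\le\frac\pi2$, the supremum of $\omega_\BMO(L)$ over all such $L$ with $\omega(L)\le\theta$ equals $\frac\pi4+\frac\theta2$.
\end{theorem}

\begin{proof}
The first inequality follows from Lemma \ref{sect}. For the second we may assume $\omega(L)<\frac\pi2$, by Corollary \ref{sharp}. Let $\frac\pi4+\frac12\omega(L)<\eta<\frac\pi2$. Choose $\beta$ as in Lemma \ref{dom}, and $\eta'$, so that $\frac\pi2-\frac\beta2<\eta'<\eta$. Let $\Phi\in H_0^\infty(S_\eta)$ with $|\Phi|\le1$.

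Write $\psi(rL)^2\Phi(L)$ as the Cauchy integral of $\psi(\lambda)^2\Phi(\lambda/r)$ against the resolvent of $rL$, over the rays $\arg\lambda=\pm\eta'$. On these rays,
\[
(rL-\lambda)^{-1}=e^{\pm i\beta/2}\int_0^\infty\exp\big(y\lambda e^{\pm i\beta/2}\big)\,T_{rye^{\pm i\beta/2}}\,dy .
\]
Put $\delta=-\cos(\eta'+\frac\beta2)>0$. We obtain
\[
\psi(rL)^2\Phi(L)=\sum_\pm\int_0^\infty k_r^\pm(y)\,T_{rye^{\pm i\beta/2}}\,dy,
\]
where
\[
|k_r^\pm(y)|\le c\int_0^\infty\frac{x^2e^{-\delta xy}}{(1+x)^4}\,dx\le\frac C{(1+y)^3}.
\]
Let $f\in\M$ and $g_r=\psi(rL)^3\Phi(L)f$. By convexity and Lemma \ref{dom},
\[
|g_r|^2\le C\int_0^\infty\int_0^\infty\frac{p(v)}{(1+y)^3}\,T_{ryv}|\psi(rL)f|^2\,dv\,dy .
\]
For $r\le t$ we have $\int_0^tT_{u+ryv}\,du\le\int_0^{t(1+yv)}T_u\,du$ on positive elements. Therefore
\[
\|(g_r)\|_{\Car}^2\le C\,\|(\psi(rL)f)\|_{\Car}^2\int_0^\infty\int_0^\infty\frac{(1+yv)\,p(v)}{(1+y)^3}\,dv\,dy .
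\]
The integral is finite because $\pi/\beta>2$. Since $\int_0^\infty\psi(r)^4\frac{dr}r=\frac1{140}$ and $\Phi\in H_0^\infty(S_\eta)$, we have
\[
\Phi(L)f=140\int_0^\infty\psi(rL)g_r\frac{dr}r,
\]
with convergence in the norm of $\M$. Lemma \ref{synth} and \eqref{car} give $\|\Phi(L)f\|_\BMO\le C\|f\|_\BMO$. Hence $\|\Phi(L_1)\|\le C$, and $L_1$ has a bounded $H^\infty(S_\eta)$-calculus.

The last assertion is proved in Example \ref{exsharp} for $\theta<\frac\pi2$. The case $\theta=\frac\pi2$ follows by monotonicity.
\end{proof}

\section{Examples}

We first show that curvature cannot be dropped for the seminorm
\[
\|f\|_{\bmo}=\sup_{t>0}\big\|P_t|f|^2-|P_tf|^2\big\|^{1/2},
\]
which is equivalent to $\|f\|_\BMO$ when $\Gamma^2\ge0$ (\cite{JM12,FMS19}).

\begin{example}\label{exbmo}
Let $L=-\frac12\partial_x^2-x\partial_x$ on $\R$. Its semigroup is symmetric for $e^{x^2}dx$, and
\[
T_tf(x)=\mathbb Ef\big(e^t(x+\sqrt{1-e^{-2t}}\,Z)\big),
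\]
with $Z$ as in the proof of Theorem \ref{OU}. We claim that for no $\frac\pi2<\eta<\pi$ is there an estimate
\begin{equation}\label{false}
\|\Phi(L)f\|_{\bmo}\le C\|\Phi\|_{H^\infty(S_\eta)}\|f\|_\infty,\qquad\Phi\in H_0^\infty(S_\eta).
\end{equation}
Let $\Phi$ be the Laplace transform of $k\in L^1(0,\infty)$. For $F\in C_c(0,\infty)$ put $f_R(x)=\operatorname{sgn}(x)F(R^{-1}\log|x|)$. Then $T_{Rv}f_R(x)\to h(x)F(v)$ as $R\to\infty$, where $h(x)=\mathbb E\operatorname{sgn}(x+Z)$. So $\Phi(RL)f_R\to h\int kF$ boundedly and pointwise. Since $h$ is odd and nonzero, $(P_1h^2-(P_1h)^2)(0)>0$. Applying \eqref{false} to $\Phi(R\,\cdot)$ would thus give $\|k\|_1\le C\|\Phi\|_{H^\infty(S_\eta)}$. But the functions $\Phi(z)=\sum_{j=1}^N\psi(q^jz)$, $q\ge2$, are uniformly bounded on $S_\eta$, while $\|k\|_1\to N\|\kappa\|_1$ as $q\to\infty$.
\end{example}

The other two examples share a construction. Fix $0<\theta<\frac\pi2$. Let $e^{-tB}$ be a semigroup of normal completely positive contractions on a von Neumann algebra $\mathcal R$. Assume that $B$ is completely bounded, and that its spectrum in the algebra of completely bounded maps lies in the open sector $S_\theta$. Let $\gamma$ be a normal state on $\mathcal R$. For $\varepsilon>0$, define on $\N=\mathcal R\oplus\C$
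\begin{equation}\label{Adef}
A(x,a)=\big(B(x-a1),\ \varepsilon(a-\gamma(x))\big),\qquad
\mu(x,a)=\frac{a+\varepsilon\gamma(B^{-1}x)}{1+\varepsilon\gamma(B^{-1}1)} .
\end{equation}
For $\varepsilon=0$ the semigroup $e^{-tA}$ sends $(x,a)$ to $(e^{-tB}x+a(1-e^{-tB}1),a)$. The remaining term of $A$ is $\varepsilon(\mathrm{id}-J)$, with $J(x,a)=(x,\gamma(x))$. So $e^{-tA}$ is unital and completely positive, by the Lie product formula. Also $\mu$ is a normal state and $\mu\circ A=0$.

The map $(x,a)\mapsto x-a1$ is a complete isomorphism of $\ker\mu$ onto $\mathcal R$. It carries $A$ to $B+\varepsilon\gamma(\cdot)1$. We fix $\varepsilon$ so small that the spectrum of this operator still lies in $S_\theta$. The Riesz--Dunford formula then gives $\delta>0$ such that
\begin{equation}\label{mix}
\|e^{-zA}-\mu(\cdot)1\|_{cb}\le Ce^{-\delta|z|},\qquad|\arg z|\le\tfrac\pi2-\theta .
\end{equation}
Put $\|g\|_\mu^2=\mu(|g|^2)$, and let $L_0^2(\mu)$ be the Hausdorff completion of $\ker\mu$. On this space $e^{-tA}$ is a strongly continuous contraction semigroup. Finally, set
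\[
\M=\bigoplus_{N\ge1}\N^{\bar\otimes N},\qquad L=\bigoplus_{N\ge1}\sum_{j=1}^N2^{-j}A_j,
\]
where $A_j$ is $A$ acting on the $j$-th factor.

\begin{lemma}\label{product}
We have $\omega(L)\le\theta$. Suppose that $\operatorname{Re}\lambda>0$, and that some nonzero $g\in L_0^2(\mu)$ satisfies $e^{-tA}g=e^{-t\lambda}g$ for all $t\geq0$. Then $\omega_\BMO(L)\ge|\arg\lambda|$.
\end{lemma}

\begin{proof}
In the sector of \eqref{mix} we have $\|e^{-zA}\|_{cb}\le1+C\min(|z|,e^{-\delta|z|})$. So $\prod_j\|e^{-2^{-j}zA}\|_{cb}$ is bounded there, and $\omega(L)\le\theta$.

For $g\in\ker\mu$ let $f_N(g)=\sum_{j\le N}g^{(j)}\in\N^{\bar\otimes N}$, where $g^{(j)}$ is $g$ placed in the $j$-th factor. We claim that
\begin{equation}\label{clt}
\lim_{N\to\infty}N^{-1/2}\|f_N(g)\|_\BMO=\|g\|_\mu .
\end{equation}
Write $f=f_N(g)$. The constants below depend on $g$ and $A$, but not on $N$, $t$ or $u$. Testing with the invariant state $\mu^{\otimes N}$ and letting $t\to\infty$ gives $\|f\|_\BMO^2\ge N\|g\|_\mu^2$.

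For the upper bound, subordination gives $\|g-e^{-y\sqrt A}g\|\le Cy$ and $\|e^{-y\sqrt A}g\|\le Ce^{-y\sqrt\delta}$. Taking $y=2^{-j/2}t$, we see that $f-P_tf$ is within distance $C$ of the sum of the $g^{(j)}$ with $j\le N$ and $2^j\le t^2$. Given $u>0$, let $h$ be the sum of those terms that also satisfy $2^j\le u$. Then
\[
\|f-P_tf-h\|\le C\big(1+|\log(u/t^2)|\big).
\]
Expand $T_u|h|^2$ and use \eqref{mix}. The diagonal terms have total norm at most $N\|g\|_\mu^2+C$. The other terms have total norm at most
$\big(\sum_{2^j\le u}\|e^{-2^{-j}uA}g\|\big)^2\le C$. Hence
\[
\big\|T_u|f-P_tf|^2\big\|^{1/2}\le\sqrt N\|g\|_\mu+C\big(1+|\log(u/t^2)|\big).
\]
Taking the norm in $L^2(\phi_{t,1/2}(u)du)$ gives $\|f\|_\BMO\le\sqrt N\|g\|_\mu+C$. This proves \eqref{clt}.

Let $s\in\frac{2\pi}{\log2}\mathbb Z$. On $\ker\mu$ the spectrum of $A$ is a compact subset of $S_\theta$. So $(z^{is}e_n)(2^{-j}A)\to A^{is}$ in norm there, and $L^{is}f_N(g)=f_N(A^{is}g)$. By \eqref{clt} and $\|\psi\|_\A\le1$,
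\[
\|(z^{is}\psi)(A)g\|_\mu\le\|A^{is}g\|_\mu\le\|L^{is}\|\,\|g\|_\mu .
\]
Since $z^{is}\psi\in\A$, the inequality between the outer terms extends to $L_0^2(\mu)$. On the eigenvector it reads $e^{-s\arg\lambda}|\psi(\lambda)|\le\|L^{is}\|$. For $\eta>\omega_\BMO(L)$ the right side is at most $Ce^{\eta|s|}$. Letting $s\to\pm\infty$ gives $|\arg\lambda|\le\eta$.
\end{proof}

\begin{example}\label{exsharp}
Let $\frac{3\pi}4-\frac\theta2<\vartheta<\pi-\theta$. We find commutative data for which $\omega_\BMO(L)\ge\pi-\vartheta$. Since $\pi-\vartheta$ can be arbitrarily close to $\frac\pi4+\frac\theta2$, this completes the proof of Theorem \ref{angle}.

Put $\Omega=\overline{S_{\pi-\theta}}$. Choose $z_0$ of argument $\vartheta$, so large that $\vartheta'=\arg(1+z_0)$ exceeds $\frac{3\pi}4-\frac\theta2$. We first construct a finite convex combination
\begin{equation}\label{G}
G(z)=\sum_kp_k(1+t_kz/n)^{-n},\qquad t_k>0,
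\end{equation}
such that
\begin{equation}\label{gap}
\sup_\Omega|G|<|G(z_0)|^2 .
\end{equation}
Consider the probability measure $d\nu_s=C_se^{-t}(1+\cos(s\log t))\,dt$ on $(0,\infty)$, where $C_s\to1$ as $s\to\infty$. Its Laplace transform is
\[
G_s(z)=\frac{C_s}{1+z}\Big(1+\tfrac12\Gamma(1+is)(1+z)^{-is}+\tfrac12\Gamma(1-is)(1+z)^{is}\Big).
\]
For $z\in\Omega$ we have $1+z\in\Omega$ and $|1+z|\ge\sin\theta$. Also $|\Gamma(1\pm is)|\sim\sqrt{2\pi s}\,e^{-\pi s/2}$. So for large $s$,
\[
\sup_\Omega|G_s|\le C\sqrt s\,e^{s(\frac\pi2-\theta)},\qquad|G_s(z_0)|\ge C^{-1}\sqrt s\,e^{s(\vartheta'-\frac\pi2)} .
\]
As $2\vartheta'-\pi>\frac\pi2-\theta$, we can fix $s$ so that $G_s$ satisfies \eqref{gap}.

Let $Y_n$ be the mean of $n$ independent standard exponential variables. Then
\[
\int(1+tz/n)^{-n}d\nu_s(t)=\mathbb E\,G_s(zY_n),
\]
first for $z\geq0$ and then on $\Omega$ by analytic continuation. This function is bounded on $\Omega$ by $\sup_\Omega|G_s|$, and its value at $z_0$ tends to $G_s(z_0)$. So it satisfies \eqref{gap} for some $n$. For that $n$, the functions $t\mapsto(1+tz/n)^{-n}$, $z\in\Omega$, are uniformly bounded and uniformly Lipschitz in $\log t$. We may therefore replace $\nu_s$ by a finitely supported probability measure, with an arbitrarily small uniform error on $\Omega$. This gives \eqref{G} and \eqref{gap}. Since $G(0)=1$, we can choose $0<\rho<1$ with
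\[
\rho\sup_\Omega|G|<1<\rho|G(z_0)|^2 .
\]

On the finite set $\Sigma$ of pairs $(k,l)$, $1\le l\le n$, define
\[
B_0x(k,l)=\frac n{t_k}\big(x(k,l)-x(k,l-1)\big),\qquad\gamma_0(x)=\sum_kp_kx(k,n),
\]
where $x(k,0)=0$. Put $b=B_01\ge0$ and $v_z=(z+B_0)^{-1}b$. Then $v_z(k,l)=(1+t_kz/n)^{-l}$, so $\gamma_0(v_z)=G(z)$. Let $\mathcal R$ be the algebra of bounded sequences $x=(x_m)_{m\ge0}$ in $\ell^\infty(\Sigma)$, and set
\[
(Bx)_m=B_0x_m-\rho\gamma_0(x_{m+1})b,\qquad\gamma(x)=\gamma_0(x_0).
\]
The off-diagonal entries of $B$ are nonpositive and $(B1)_m=(1-\rho)b\ge0$. So the $e^{-tB}$ are positive contractions. For $z\in\Omega$ we have $z+B=(z+B_0)(1-W_z)$, where
\[
(W_z^jx)_m=\rho^jG(z)^{j-1}\gamma_0(x_{m+j})v_z,\qquad j\ge1 .
\]
The spectral radius of $W_z$ is at most $\rho|G(z)|<1$. Hence the spectrum of $B$ lies in $S_\theta$. Bounded maps on $\mathcal R$ are completely bounded with the same norm, so the construction applies. Taking $z=0$ gives
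\[
\gamma(B^{-1}x)=\sum_{m\ge0}\rho^m\gamma_0(B_0^{-1}x_m).
\]
Thus the $m$-th copy of $\Sigma$ has $\mu$-measure $C\rho^m$.

Put $q=\rho G(z_0)$, so that $\sqrt\rho<|q|<1$. For $w\in\C$ let
\[
x_m=\Big(wq^{-m}+\frac{1-\rho}{1-q}\Big)v_{z_0}.
\]
Then $((z_0+B)x)_m=(1-\rho)b$, that is, $B(x-1)=-z_0x$. Since $G(z_0)\ne0$, we can choose $w$ so that $\varepsilon(1-\gamma(x))=-z_0$. By \eqref{Adef}, the function $g=(x,1)$ satisfies $Ag=-z_0g$ pointwise. It is a nonzero element of $L^2(\mu)$, because $\sum_m\rho^m|q|^{-2m}<\infty$.

The matrix $A$ has the form $\Lambda(1-Q)$, with $\Lambda>0$ and $Q$ a Markov matrix preserving $\mu$. So $A$ is bounded on $L^2(\mu)$. It follows that $\mu(g)=0$ and $e^{-tA}g=e^{tz_0}g$. Lemma \ref{product} gives $\omega(L)\le\theta$ and $\omega_\BMO(L)\ge|\arg(-z_0)|=\pi-\vartheta$.
\end{example}

\begin{example}
In the noncommutative case, analyticity need not lower the angle at all. Let $\mathcal R$ be the algebra of bounded operators on $\ell^2$, with matrix units $e_{jk}$, $j,k\geq0$. Let $K$ be diagonal with distinct entries $\lambda_0,\lambda_1,\dots$ in $[1,2]$, and put $Bx=Kx+xK$. Then $e^{-tB}x=e^{-tK}xe^{-tK}$, and the spectrum of $B$ lies in $[2,4]$. Let $\gamma$ be the state given by a unit vector $\xi$ with $\xi_0=0$ and $\xi_k>0$ for $k\ge1$. The construction applies for every $0<\theta<\frac\pi2$.

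For a finite sum $x=\sum_{k\ge1}c_ke_{0k}$, we have $\mu(x,0)=\mu(xx^*,0)=0$ and $A(x,0)=(Bx,0)$. Moreover,
\[
\|(x,0)\|_\mu^2=C\int_0^\infty\Big|\sum_kc_k\xi_ke^{-\lambda_ku}\Big|^2du .
\]
The functions $e^{-\lambda_ku}$ span a dense subspace of $L^2(0,\infty)$, because the $\lambda_k$ accumulate in the open right half-plane. So $L_0^2(\mu)$ contains a copy of $L^2(0,\infty)$, on which $e^{-tA}$ acts by $F\mapsto e^{-t\lambda_0}F(\cdot+t)$. For $\operatorname{Re}w>0$, the function $e^{-wu}$ is an eigenvector as in Lemma \ref{product}, with $\lambda=\lambda_0+w$. That lemma and Corollary \ref{sharp} give
\[
\omega(L)\le\theta,\qquad\omega_\BMO(L)=\frac\pi2 .
\]
\end{example}

\end{document}
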